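\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bl}{\bar\ell}

\title[Threshold contact processes in Euclidean space]{A discontinuous transition for long-range threshold contact processes in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35}
\keywords{Threshold contact process, discontinuous transition, long-range interaction, renormalization}

\begin{document}

\begin{abstract}
We study a discrete time threshold $\theta$ contact process on $\R^d$, $d\ge2$. Each generation is offered a fresh Poisson set of sites with intensity $\lambda$. A site becomes occupied if the occupied sites of the previous generation, weighted by a radial kernel $J(x)\asymp(1+|x|)^{-d-\alpha}$, add up to at least $\theta$ after random rounding. For small $\alpha>0$ and every large fixed $\theta$ we show that the extinction transition is discontinuous. Below the critical point $\lambda_{\rm c}$ the density decays exponentially. At and above $\lambda_{\rm c}$, a fraction at least $1-1/\theta$ of the sites is occupied at all times. We also show that $\lambda_{\rm c}/\theta\to2$, which is twice the mean-field value. Discontinuity was known for threshold contact processes on trees and random graphs. The proof here uses neither expansion, nor reversibility, nor a symmetry between the phases. It controls the interface between them on every scale.
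\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Preliminaries}
In a threshold contact process a birth requires at least $\theta$ occupied neighbors. When $\theta\ge2$, mean-field theory predicts that the equilibrium density jumps at the critical point. Fontes and Schonmann [FS] proved this on homogeneous trees of large degree. In Euclidean space there is an obstacle that trees do not present. A population of very small density could be made of large, dense and widely separated colonies, and no local argument excludes this. We will exclude it for an isotropic process with a power law interaction.

Fix $d\ge2$ and $\alpha\in(0,1)$. An \emph{$\alpha$-kernel} is a radial $C^1$ probability density $J$ on $\R^d$ such that, for some $K<\infty$,
\begin{equation}\label{kernel}
K^{-1}\le(1+|x|)^{d+\alpha}J(x)\le K,\qquad |\nabla\log J(x)|\le\frac K{1+|x|}.
\end{equation}
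Isotropic $\alpha$-stable densities are examples, and other examples are arbitrarily close in $L^1$ to the uniform density on a ball. For a countable set $\eta\subset\R^d$ put $J\eta(x)=\sum_{y\in\eta}J(x-y)$.

Let $\Pi_t$, $t\in\Z$, be independent Poisson processes on $\R^d$ with intensity $\lambda$. Their points are called \emph{sites}, and each site $x$ carries an independent mark $U(x)$, uniform on $(0,1]$. For $\theta\ge2$, the \emph{threshold $\theta$ contact process} is
\begin{equation}\label{process}
\eta_{t+1}=\{x\in\Pi_{t+1}:U(x)\le F(J\eta_t(x))\},\qquad F(s)=\min\{1,(s-\theta+1)_+\}.
\end{equation}
For integer $\theta$, this says that a site is occupied when its weighted number of occupied neighbors, rounded at random to an adjacent integer, is at least $\theta$. Occupied sites are called \emph{particles}. The process is attractive and the empty configuration is absorbing.

Start from $\eta_0=\Pi_0$ and let $\rho_t(\lambda)=\lambda^{-1}\E|\eta_t\cap[0,1)^d|$ be the fraction of sites that are occupied.

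\begin{proposition}\label{mono}
$\rho_t(\lambda)$ is nonincreasing in $t$. It is nondecreasing and continuous in $\lambda$.
\end{proposition}

\begin{proof}
We have $\rho_{t+1}=\E F(J\eta_t(0))$, so both monotonicities follow from attractivity. Couple the processes with parameters $\lambda<\lambda'$ by adding sites, and let $\Delta_t$ be the intensity of their difference. Since $F$ is $1$-Lipschitz, $\Delta_{t+1}\le\lambda'-\lambda+\lambda\Delta_t$. This gives continuity.
\end{proof}

Set $\rho_\infty(\lambda)=\lim_t\rho_t(\lambda)$ and, as in [FS],
\[
\lambda_{\rm c}=\sup\{\lambda:\rho_\infty(\lambda)=0\},\qquad
\lambda_{\exp}=\sup\{\lambda:\rho_t(\lambda)\to0\text{ exponentially fast}\}.
\]

\subsection{The mean-field model}
The mean-field recursion $\rho\mapsto F(\lambda\rho)$, started from $1$, stays at $1$ when $\lambda\ge\theta$ and tends to $0$ otherwise. If space is retained and only the fluctuations and the rounding are ignored, the occupied region evolves by $E\mapsto\{J*\one_E\ge\theta/\lambda\}$. This is threshold dynamics, as in [MBO] and [CS].

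Write $x=(\hat x,x_d)\in\R^{d-1}\times\R$ and $E_g=\{x:x_d\le g(\hat x)\}$. We say that $x$ is \emph{above} $g$ if $x_d>g(\hat x)$, and \emph{below} $g$ if $x_d<g(\hat x)$. A map on functions is \emph{equivariant} if it commutes with all translations of their graphs. A monotone equivariant map does not increase Lipschitz constants.

\begin{proposition}\label{mf}
Let $3/2\le\lambda/\theta\le3$. There are an equivariant map $\Gamma$ of the $1$-Lipschitz functions into themselves and a constant $c=c(J)>0$ such that, for $0\le u\le1$,
\[
J*\one_{E_g}\ge\theta/\lambda+cu\ \text{ on }E_{\Gamma g-u},\qquad
J*\one_{E_g}\le\theta/\lambda-cu\ \text{ off }E_{\Gamma g+u}.
\]
The constant $\Gamma0$ depends only on $J$ and $\lambda/\theta$, and it has the sign of $\lambda-2\theta$.
\end{proposition}

\begin{proof}
On each vertical line $J*\one_{E_g}$ decreases from $1$ to $0$, with derivative $-\int J(x-(y,g(y)))\,dy$. It takes the value $\theta/\lambda\in[1/3,2/3]$ within a bounded distance of the graph of $g$, and at bounded distance this derivative is bounded away from $0$. The level set defines a monotone equivariant map $\Gamma$. For $g=0$ the value on the graph is $1/2$.
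\end{proof}

\subsection{Results}
The main result is a dichotomy that holds for every $\lambda$.

\begin{theorem}\label{main}
For each $d\ge2$ there is $\alpha_0>0$ with the following property. For every $\alpha$-kernel $J$ with $\alpha\le\alpha_0$ there is $\theta_0$ such that, for $\theta\ge\theta_0$ and every $\lambda>0$, either
\begin{equation}\label{dense}
\rho_t(\lambda)\ge1-1/\theta\quad\text{for all }t\ge0,
\end{equation}
or $\rho_t(\lambda)\to0$ exponentially fast as $t\to\infty$.
\end{theorem}

On trees the critical point is asymptotic to the mean-field one [FS, Theorem 3]. Here it is determined by the motion of a flat interface.

\begin{theorem}\label{location}
For $J$ as in Theorem \ref{main}, $\lim_{\theta\to\infty}\lambda_{\rm c}/\theta=2$.
\end{theorem}

By Proposition \ref{mono}, the set of $\lambda$ for which \eqref{dense} holds is closed. This gives the following.

\begin{corollary}
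For $J$ as in Theorem \ref{main} and all large $\theta$,
\[
0<\lambda_{\exp}=\lambda_{\rm c}<\infty\qquad\text{and}\qquad\rho_\infty(\lambda_{\rm c})\ge1-1/\theta.
\]
In particular the process survives at its critical point, and $\rho_\infty$ jumps there from $0$ to almost $1$.
\end{corollary}

The hypotheses are restrictive. Our proof gives $\alpha_0=10^{-13}d^{-4}$, a value that we have not tried to improve, although we expect the conclusion for all $\alpha<1$. Both the heavy tail and the continuity of space are used in an essential way. We do not settle the corresponding question for finite range processes on $\Z^d$.

\subsection{Related previous results}
Durrett and Gray [DG] proved discontinuity for $\theta=2$ on the oriented binary tree, and [FS] treated oriented trees and homogeneous trees of large degree. Chatterjee and Durrett [CD] proved it for the discrete time process on regular trees and random regular graphs, and Nam [Nam] treated more general degree distributions. These proofs rest on independence between branches or on expansion.

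For processes with sexual reproduction on $\Z^d$, block constructions give survival and locate critical values in the limits of fast stirring or large range [DN], [BD]. They do not determine the order of the transition, because they leave a window around the critical point uncontrolled. Durrett [Dur2] has recently announced discontinuity for one-dimensional models with fast stirring. The argument there applies a hydrodynamic estimate, stated for fixed times, at times that depend on the stirring rate. We do not use it, and control at arbitrarily long times is the main task below.

Simulations indicate discontinuous transitions on $\Z^2$ [LGE] and in long-range models [GHLMP], [JK]. Rigorous examples in finite dimension have relied on special structure. This includes reflection positivity [BC], the explicit equilibria of reversible nearest-particle systems [Lig, Chapter VII], and a reduction to oriented percolation [TB]. We know of no earlier proof for a threshold or sexual contact process with a symmetric interaction in dimension $d\ge2$.

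Several of our tools are borrowed. The idea that a heavy tail supplies a force on every scale goes back to Dyson [Dys]. The erosion of defects scale by scale follows G\'acs [G\'ac] and Bramson and Gray [BG]. Lemma \ref{chain} is a form of disagreement percolation [BM]. Lemma \ref{thin} adapts the modulus of continuity argument of Kiselev, Nazarov and Volberg [KNV] to a random interface, and Lemma \ref{conc} uses martingales as Kesten [Kes] did for first passage percolation.

\subsection{Organization of the paper}
The idea is as follows. If the process survives, a flat interface cannot retreat. The boundary of a vacant region of diameter $S$ feels more particles than a flat interface does, by a relative amount of order $S^{-\alpha}$. Therefore vacant regions of all sizes shrink. To justify this we must turn the extra field into a displacement, and show that the displacement beats the fluctuations of an interface whose law and speed are unknown.

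In Section 2 we set up an induction on scales and deduce the theorems from four propositions. In Section 3 we turn an extra field into a displacement, by moving the sites with a volume preserving flow. In Section 4 we carry out the inductive step. In Section 5 we show that the process dies out if the induction stops.

\section{The induction on scales}

Unless stated otherwise, $3\theta/2\le\lambda\le3\theta$. The constants $c,C,c_0,C_0,\dots$ depend only on $J$, and hence on $d$ and $\alpha$. Put
\[
\mu=\sqrt\alpha,\qquad A=200\lceil70d^2/\mu\rceil,\qquad\varepsilon=\alpha/(20d).
\]
The only requirement on $\alpha_0$ is that $A\alpha\le1/200$. Let $n_0$ be the least power of $2^{100}$ that is at least $\theta$, and let $n_{k+1}=n_k^A$. At \emph{level} $k$ we write $n=n_k$, $N=n_{k+1}$, and
\begin{gather*}
\ell=n^{1/100},\qquad w=n^{9/10},\qquad L=n^{A/200},\qquad r=n^{5d/\alpha},\\
\kappa=\ell^{-\alpha},\qquad\delta=n^{-1/50},\qquad\beta=n^{-4d},\qquad\Lambda=4^{-k}\ge1/\log n.
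\end{gather*}
A subscript indicates another level, and a bar indicates level $k+1$. Thus $\bl=L^2$. Note that $\lambda\le3n$ and $N^{-\alpha}\ge n^{-1/200}$. Since $n\ge\theta$, an inequality that holds for large $n$ holds at all levels once $\theta_0$ is large.

A probability is \emph{negligible} if it is at most $\exp(-c\log^2n)$. A sum of $n^C$ negligible terms is negligible. A \emph{cell} is a cube $z+[0,1)^d$ with $z\in\Z^d$. We write $B(z,R)$ for Euclidean balls and $\cF_t$ for the $\sigma$-field generated by the marked sites up to time $t$. Let $J_{\le\sigma}$ and $J_{>\sigma}$ be the restrictions of $J$ to $|x|\le\sigma$ and $|x|>\sigma$.

Bernstein's inequality for Poisson integrals gives, for each cell $Q$, each $\sigma_0\ge\ell_0$ and each Borel set $E$,
\begin{gather}
\P\big(J_{>\sigma}\Pi_t(x)>C_0\lambda\sigma^{-\alpha}\text{ for some }x\in Q,\ \sigma\ge\sigma_0\big)\le e^{-c\lambda\sigma_0^d},\label{tail}\\
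\P\Big(\sup_{x\in Q}|J(\Pi_t\cap E)(x)-\lambda J*\one_E(x)|>\theta^{2/3}\Big)\le e^{-\theta^{1/4}}.\label{lln}
\end{gather}
For the first bound use dyadic $\sigma$. For the second use a grid of mesh $1/\theta$ and \eqref{kernel}.

\subsection{Rules and the reference configuration}
The \emph{rule} $(\sigma,h)$ is \eqref{process} with $J\eta_t$ replaced by $J_{\le\sigma}\eta_t+\lambda h$. A process is \emph{started from $g$ at time $t$} if $\eta_{t+1}=\Pi_{t+1}\cap E_g$ and the rule is applied afterwards.

Let $\zeta_t=\zeta^k_t$ be the result at time $t$ of running the rule $(\ell,-\kappa)$ from the configuration $\Pi_{t-\ell}$ at time $t-\ell$. These rules increase with $k$, and all lie below \eqref{process}. A cell is \emph{faulty} at time $t$ if $\zeta_t$ differs in it from the result of applying the rule $(\ell,-\kappa)$ to $\zeta_{t-1}$. This depends only on the sites within distance $\ell(\ell+1)$, at times in $[t-\ell-1,t]$.

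The \emph{holes} of a configuration $\eta_t\subset\Pi_t$ are the points of $\zeta_t\setminus\eta_t$. We say that $\eta_t$ \emph{lies between $g_-$ and $g_+$ in $V$} if it has no hole in $V$ below $g_-$ and no particle in $V$ above $g_+$. We will use one statement about the bulk and one about fronts.

\begin{itemize}
\item[(B$_k$)] A given cell is faulty at a given time with probability at most $\exp(-2\log^2n)$.
\item[(F$_k$)] For $h=\pm\beta$ there is an equivariant map $\Phi^h$ of the $\Lambda$-Lipschitz functions into themselves, with the following property. For each such $g$ and each cell $Q$, the $(r,h)$-process started from $g$ at time $0$ lies at time $n$ between $\Phi^hg-w$ and $\Phi^hg+w$ in $Q$, with probability at least $1-\exp(-\log^2n)$.
\end{itemize}
By equivariance, $\Phi^\beta0$ is a constant. It is the displacement of a flat front.

\begin{proposition}\label{base}
{\rm(B$_0$)} and {\rm(F$_0$)} hold, with $\Phi^{\pm\beta}=\Gamma^{n-1}$.
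\end{proposition}

\begin{proposition}\label{bulk}
If {\rm(B$_0$)},\dots,{\rm(B$_k$)} and {\rm(F$_k$)} hold and $\Phi^\beta0\ge-5w$, then {\rm(B$_{k+1}$)} holds.
\end{proposition}

\begin{proposition}\label{front}
If {\rm(B$_0$)},\dots,{\rm(B$_{k+1}$)} and {\rm(F$_k$)} hold, then {\rm(F$_{k+1}$)} holds.
\end{proposition}

\begin{proposition}\label{death}
If {\rm(F$_k$)} holds and $\Phi^\beta0<-5w$, then $\rho_t(\lambda)\to0$ exponentially fast.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{base}]
Since $\lambda\ge3\theta/2$, \eqref{tail} and \eqref{lln} give
\begin{equation}\label{sat}
\P\Big(\inf_QJ_{\le\ell_0}\Pi_t-\lambda\kappa_0<\theta\Big)\le2e^{-\theta^{1/4}}.
\end{equation}
If this event occurs nowhere in the region on which a fault depends, all the sites concerned stay occupied. This proves (B$_0$).

For (F$_0$), put $\gamma_t^\pm=\Gamma^{t-1}g\pm C(t-1)\theta^{-1/3}$. Exclude the events in \eqref{tail} and \eqref{lln}, with $E=E_{\gamma_t^\pm}$, for $1\le t\le n$ and all cells within distance $rn$ of $Q$. We have $\lambda(\beta+C_0r^{-\alpha})\le1$. So for large $C$, Proposition \ref{mf} and induction on $t$ give
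\[
\Pi_t\cap E_{\gamma_t^-}\subset\eta_t\subset\Pi_t\cap E_{\gamma_t^+}
\]
within distance $r(n-t)$ of $Q$. Finally, $Cn\theta^{-1/3}\le w$.
\end{proof}

\subsection{Defects and regular cells}
The \emph{unsaturated set} is
\[
\cU=\{(x,t):J_{\le\ell}\zeta_t(x)-\lambda\kappa<\theta\}.
\]
For a cell $Q$, call $(Q,t)$ a \emph{$0$-defect} if $\zeta^0_{t-1}\ne\Pi_{t-1}$ within distance $\ell_0$ of $Q$, or if the event in \eqref{sat} occurs at time $t-1$. For $j\ge1$, call it a \emph{$j$-defect} if $\zeta^{j-1}_{t-1}\setminus\zeta^j_{t-1}$ has a point within distance $\ell_0$ of $Q$, or if $|\Pi_t\cap Q|>\lambda n_{j-1}$. This event is determined by the sites in the space-time cube with center $(Q,t)$ and half-side $2\ell_j^2$, which we call its \emph{box}. Let $q_j$ be its probability.

If $(Q,t)$ is not a $j$-defect for any $j\le k$, then $\zeta^k_{t-1}=\Pi_{t-1}$ within distance $\ell_0$ of $Q$, and $Q\times\{t-1\}$ does not meet $\cU$.

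A cell $Q$ is \emph{regular} at time $t$ if
\begin{itemize}
\item[(R1)] it is not faulty;
\item[(R2)] $|\Pi_t\cap Q|\le\lambda\log^3n$;
\item[(R3)] $J_{>\sigma}\Pi_t\le C_0\lambda\sigma^{-\alpha}$ on $Q$ for all $\sigma\ge\ell$;
\item[(R4)] $|\zeta_t\cap O|\ge0.9\lambda\operatorname{vol}(O)$ for every ball $O$ with center in $Q$ and radius in $[\ell^4,N]$.
\end{itemize}

\begin{lemma}\label{reg}
If {\rm(B$_0$)},\dots,{\rm(B$_k$)} hold, then $q_j\le\exp(-c\log^2n_j)$ for $j\le k$, and a cell is regular with probability at least $1-2\exp(-2\log^2n)$.
\end{lemma}

\begin{proof}
The bound on $q_0$ follows from \eqref{sat}. The run that defines $\zeta^j$ starts above $\zeta^{j-1}$ and uses a larger rule. So it stays above $\zeta^{j-1}$ unless there is a fault of level $j-1$ in its domain of dependence. Now use (B$_{j-1}$), a union bound, $n_j=n_{j-1}^A$ and the Poisson tail.

Conditions (R1)--(R3) are covered by (B$_k$), the Poisson tail and \eqref{tail}. With probability at least $0.99$, a cell has $0.95\lambda$ or more sites and all of them are in $\zeta_t$. These events are independent for cells at mutual distances at least $3\ell^2$. Apply Hoeffding's inequality to residue classes of cells in each lattice cube of side $\ell^3$ within distance $2N$ of $Q$. This shows that (R4) fails with probability at most $e^{-\ell}$.
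\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{location}]
Apply Propositions \ref{base}--\ref{front} for as long as $\Phi^\beta0\ge-5w$. If this condition fails at some level, Proposition \ref{death} gives exponential decay. Otherwise (B$_k$) holds for all $k$. In that case $\eta_{\ell_k}\supset\zeta^k_{\ell_k}$, so Lemma \ref{reg} and the Cauchy--Schwarz inequality give
\[
1-\rho_{\ell_k}\le2\Big(\sum_jq_j\Big)^{1/2}\le1/\theta\qquad\text{for all }k.
\]
This proves the dichotomy for $3\theta/2\le\lambda\le3\theta$.

Fix $a\in(0,1/2]$. If $\lambda=(2-a)\theta$ and $\theta$ is large, then $\Phi^\beta0=(n-1)\Gamma0<-5w$ at level $0$, so the density decays exponentially.

Now let $\lambda=(2+a)\theta$, so that $\theta/\lambda\le1/2-a/5$. There are $R,u>0$ such that $J*\one_{B(0,R')}\ge1/2-a/10$ on $B(0,R'+u)$ for all $R'\ge R$. By \eqref{lln}, full occupancy of $B(0,R)$ leads in $\lceil2R/u\rceil$ steps to full occupancy of $B(0,3R)$. This holds on an event that depends on a bounded space-time region and whose probability tends to $1$ as $\theta\to\infty$. The comparison with finitely dependent oriented percolation [Dur1, Section 4] gives $\rho_\infty>0$ for large $\theta$. This proves Theorem \ref{location}.

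With $a=1/2$, Proposition \ref{mono} now extends the dichotomy to all $\lambda$.
\end{proof}

\section{Comparison between two trajectories}

In this section and the next we assume (B$_0$),\dots,(B$_k$). A \emph{trajectory} is a sequence
\[
\eta_{t+1}=\{x\in\Pi_{t+1}:U(x)\le p_t(x)\},
\]
where $p_t:\R^d\to[0,1]$ is $\cF_t$-measurable. It has \emph{error at most $e$} if
\[
F(J\eta_t(x)-\lambda e)\le p_t(x)\le F(J\eta_t(x)+\lambda e)
\]
whenever the cell of $x$ is regular at time $t$. The first step of a process started from a graph is exempt from this condition. For $\sigma\ge\ell$, the rule $(\sigma,h)$ has error at most $|h|+C_0\sigma^{-\alpha}$.

\begin{lemma}\label{speed}
Let $\eta$ have error at most $\kappa$, and let the cell of $x$ be regular at times $t$ and $t+1$.
\begin{itemize}
\item[(a)] If $\eta_t$ has no particle in $B(x,\ell)$, then $p_t(x)=0$.
\item[(b)] If $\eta_t$ has no hole in $B(x,\ell)$, then $x$ is not a hole at time $t+1$, and $p_t(x)=1$ unless $(x,t)\in\cU$.
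\end{itemize}
\end{lemma}

\begin{proof}
In case (a), $J\eta_t(x)+\lambda\kappa\le(C_0+1)\lambda\kappa<\theta-1$ by (R3). In case (b), $p_t(x)\ge F(J_{\le\ell}\zeta_t(x)-\lambda\kappa)$, and we use (R1).
\end{proof}

So among regular cells, particles and holes spread at speed at most $\ell$. Their height relative to a $1$-Lipschitz graph changes by at most $2\ell$ per step.

For two trajectories $\eta$ and $\eta'$, put
\[
D_t=\eta'_t\setminus\eta_t,\qquad I_t=(p'_t-p_t)_+.
\]
Given $\cF_t$, the set $D_{t+1}$ is Poisson with intensity $\lambda I_t$. The next lemma says that discrepancies confined to $\cU$ are subcritical.

\begin{lemma}\label{chain}
Let $\sigma\ge\ell$, $\varphi\ge0$ and $t\ge2\ell^3$. Let $Q_1,\dots,Q_m$ be cells at mutual distances at least $3\sigma\ell^3$. Let $G$ be the event that, for $t-\ell^3\le s<t$ and all $x$ within distance $\sigma\ell^3$ of these cells, the cell of $x$ is regular at time $s+1$ and
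\[
I_s(x)\le\big(J_{\le\sigma}D_s(x)+\lambda\varphi\big)\one_\cU(x,s).
\]
Then
\[
\P(G,\ D_t\text{ meets every }Q_i\mid\cF_0)\le\big(\varphi^{1-\varepsilon}+2^{-\sqrt\ell}\big)^m.
\]
\end{lemma}

\begin{proof}
For a site $x$ at time $s+1$, lay out consecutive intervals starting from $p_s(x)$. There is one of length $J_{\le\sigma}(D_s\cap Q')(x)$ for each cell $Q'$, and a \emph{source} interval of length $\lambda\varphi$. On $G$, the mark of a point of $D_{s+1}$ lies in one of these intervals. If it lies in the interval of $Q'$, choose as its parent a point of $D_s\cap Q'$ within distance $\sigma$.

Trace parents back from a point of $D_t\cap Q_i$. Stop at a point born from the source, or at time $t-\ell^3+1$. The cell and time of each point on this path form a $j$-defect for some $j\le k$. Call the largest such $j$ the level of the point. Its cell then holds at most $\lambda n_j$ sites, by maximality if $j<k$ and by (R2) if $j=k$.

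Go through the boxes of the path points in order of decreasing level, and keep each box that is disjoint from those already kept. Every path point can then be assigned to a kept box, of at least its own level, whose double contains it. Let $R_1$ be the box assigned to the earliest point. Given $R_a$, call the last point assigned to it its \emph{exit}. The next point of the path is the \emph{entry} of $R_{a+1}$, the box assigned to that point. This produces disjoint defect boxes $R_1,\dots,R_b$, with the last exit in $Q_i$ at time $t$. A doubled box spans at most $8\ell^2+1$ times, so $b\ge\ell/9$ unless the path starts from the source.

Consider the link from an exit $(Q',s)$ of a box of level $j$ to the next entry $(Q,s+1)$. It requires that $|\Pi_s\cap Q'|\le\lambda n_j$ and that some site in $Q$ has its mark in the interval of $Q'$. Given $\cF_s$, this has probability at most
\[
\lambda^2n_j\,J(Q,Q'),\qquad\text{where }J(Q,Q')=\sup_{x\in Q,\,y\in Q'}J(x-y).
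\]
A birth from the source in a given cell has conditional probability at most $\lambda^2\varphi$.

Now fix the boxes and the entry and exit cells for all $m$ paths. All the links end in different space-time cells. By successive conditioning, the probability that they all occur is at most the product $P_1$ of the bounds above. All the boxes are disjoint and lie at positive times. So the probability that all the defects occur is the product $P_2$ of the corresponding $q_j$. The probability of both is at most $\min(P_1,P_2)\le P_1^{1-\varepsilon}P_2^\varepsilon$.

We sum this bound over the choices, separately for each path and backwards in time. Given its exit, a box of level $j$ and its entry can be chosen in at most $n_j^C$ ways. Also $\sum_{Q'}J(Q,Q')^{1-\varepsilon}\le C$, because $(d+\alpha)(1-\varepsilon)>d$. Each box therefore contributes at most $\sum_jn_j^Cq_j^\varepsilon\le1/4$. The sum for one path is at most
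\[
\varphi^{1-\varepsilon}\sum_{b\ge1}4^{-b}+\sum_{b\ge\ell/9}4^{-b}\le\varphi^{1-\varepsilon}+2^{-\sqrt\ell}.\qedhere
\]
\end{proof}

If $\eta'$ follows a rule of range $\sigma$ and $\eta$ follows the same or a larger rule, then $I_s\le J_{\le\sigma}D_s$. In that case we can take $\varphi=0$. One consequence is that a front can be restarted from a graph.

\begin{lemma}\label{restart}
Let $\eta$ follow a rule of range $\sigma\ge\ell$ with error at most $\kappa$. Let $u\ge0$ and a $1$-Lipschitz function $\gamma$ be $\cF_0$-measurable. Let $\eta^\pm$ follow the same rule, started from $\gamma\pm(u+5\ell^5)$ at time $0$. Outside an event of conditional probability at most $CR^d2^{-\sqrt\ell}$ given $\cF_0$, the following holds.

If $\eta_0$ lies between $\gamma-u$ and $\gamma+u$ in $B(z,R)$, and the cells meeting this ball are regular at times $0,\dots,\ell^4$, then $\eta^-_t\subset\eta_t\subset\eta^+_t$ in $B(z,R-2\sigma t)$ for all $t\ge\ell^4$.
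\end{lemma}

\begin{proof}
The upper inclusion holds at time $1$ by Lemma \ref{speed}. Up to time $\ell^4$, the same lemma shows that no point is within distance $\ell$ of both a particle of $\eta^-$ and a hole of $\eta$. So with $\eta'=\eta^-$, the function $I_s$ vanishes off $\cU$. Lemma \ref{chain}, with $m=1$ and $\varphi=0$, gives the lower inclusion at time $\ell^4$. Both inclusions then persist by attractivity, in a ball that shrinks at speed $\sigma$.
\end{proof}

We must also compare trajectories whose rules differ slightly. A small local advantage is enough for this.

\begin{lemma}\label{shield}
There is $c_0>0$ with the following property. Let $z$, a $1$-Lipschitz function $g$, $b\in[\beta/2,1]$ and $W\in[4L,r]$ be $\cF_0$-measurable, with $W^{-\alpha}\le c_0b$. Let $G$ be the event that the cells meeting $B(z,W)$ are regular at times $0,\dots,n$ and that, for $1\le t<n$ and $x\in B(z,W)$,
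\begin{itemize}
\item[(i)] $I_t(x)>0$ only if $(x,t)\in\cU$, or if $t\ge\ell^4$ and $|x_d-g(\hat x)|\le n^2$;
\item[(ii)] $I_t(x)\le JD_t(x)+\lambda b$;
\item[(iii)] $I_t(x)\le(JD_t(x)-\lambda b)_+$ when $x\in B(z,L)$.
\end{itemize}
Then $\P(G,\ D_n\text{ meets }B(z,L/2)\mid\cF_0)$ is negligible.
\end{lemma}

\begin{proof}
We work on $G$. Let $i_*=\lceil10d/\mu\rceil$, and for $0\le i\le i_*$ put
\[
\sigma_i=n^{1/\mu+5di},\qquad\varphi_i=\max\{b,n^{-i\mu/2}\},\qquad W_i=W\big(1-i/(2i_*)\big).
\]
Then $\varphi_{i_*}=b$ and $\sigma_{i_*}\le L/n^2$. We claim that, outside a negligible event,
\begin{equation}\label{ladder}
J_{>\sigma_i}D_t\le\lambda\varphi_i\quad\text{on }B(z,W_i),\quad\text{for }(i+1)\ell^3\le t<n.
\end{equation}
For $i=0$ this follows from (R3).

Assume \eqref{ladder} for $i$, and let $t\ge(i+2)\ell^3$. Tile space by cubes of side $\sigma_{i+1}$, and consider a tile contained in $B(z,W_i-\sigma_{i+1})$. The cells within distance $2\sigma_i\ell^3$ of the slab in (i) form a fraction at most $b$ of the tile. To the other cells we can apply Lemma \ref{chain} with $\sigma=\sigma_i$ and $\varphi=2\varphi_i$, by (i), (ii) and \eqref{ladder}.

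Put $\pi=(2\varphi_i)^{1-\varepsilon}+2^{-\sqrt\ell}$. Split the cells of the tile into residue classes modulo $\lceil4\sigma_i\ell^3\rceil$. A class has $M\ge n^{9d}$ cells. With $m=\lceil6\pi M\rceil\ge n$, the probability that $D_t$ meets $m$ of its cells away from the slab is at most $\binom Mm\pi^m\le2^{-n}$. Using (R2), we may therefore assume that $D_t$ has density at most $C\lambda\varphi_i^{1-\varepsilon}\log^3n$ in every such tile.

We use this bound up to distance $W/(4i_*)$, and (R3) beyond it. For $x\in B(z,W_{i+1})$ this gives
\[
J_{>\sigma_{i+1}}D_t(x)\le C\lambda\sigma_{i+1}^{-\alpha}\varphi_i^{1-\varepsilon}\log^3n+C\lambda W^{-\alpha}.
\]
Here $\sigma_{i+1}^{-\alpha}\le n^{-\mu}$ and $\varphi_i^{-\varepsilon}\le2n^{\mu/5}$. So each term is at most $\lambda\varphi_{i+1}/2$ if $c_0$ is small. This proves \eqref{ladder}.

Let $\sigma=\sigma_{i_*}$. By (iii) and \eqref{ladder}, $I_t\le J_{\le\sigma}D_t$ on $B(z,L)$ for $t\ge\ell^4-\ell^3$. Before time $\ell^4$ the slab plays no role in (i). So Lemma \ref{chain} with $\varphi=0$ shows that $D_{\ell^4}$ misses $B(z,3L/4)$, outside a negligible event. After that time $D$ enters this ball at speed at most $\sigma$, and $\sigma n\le L/4$.
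\end{proof}

The last lemma of this section converts an extra field into a displacement of the front. It is the only place where the continuity of space is essential.

\begin{lemma}\label{steer}
There is $C_1$ with the following property. Assume {\rm(F$_k$)}. Let $h=\pm\beta$, and let $\eta$ have error at most $e\le\kappa$. Let $e$, $z$, a $\Lambda$-Lipschitz function $g$, $\xi\ge L$ and $W\in[4\xi,r]$ be $\cF_0$-measurable, with $3W^{-\alpha}\le c_0(e+\beta)$. For $1\le t<n$ let $v_t\in[0,\delta]$ be $\cF_t$-measurable, with $v_t=0$ for $t\ge n-\ell$, and put $v=\sum_tv_t$.

Let $P_t^+$ be the set of particles of $\eta_t$ in $B(z,W)$ above $g+n^2$. Let $P_t^-$ be the set of its holes in $B(z,W)$ below $g-n^2$. Put
\[
\chi_t^\pm=\lambda^{-1}\inf_{B(z,2\xi)}JP_t^\pm.
\]
Outside an event of negligible conditional probability given $\cF_0$, the following statements hold whenever the cells meeting $B(z,2W)$ are regular at times $0,\dots,n$.
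\begin{itemize}
\item[(a)] Suppose that $\eta_0$ has no hole below $g$ in $B(z,2W)$, and that $\chi_t^+\ge C_1v_t$ for all $t$. Suppose also that either $\chi^+_t\ge8(e+\beta)$ for all $t$, or $h=-\beta$ and $e\le\beta/4$. Then $\eta_n$ has no hole below $\Phi^hg+v-2w$ in $B(z,n)$.
\item[(b)] Suppose that $\eta_0$ has no particle above $g$ in $B(z,2W)$, and that $\chi_t^-\ge C_1v_t$ for all $t$. Suppose also that either $\chi^-_t\ge8(e+\beta)$ for all $t$, or $h=\beta$ and $e\le\beta/4$. Then $\eta_n$ has no particle above $\Phi^hg-v+2w$ in $B(z,n)$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (a) first. Since $d\ge2$, there is a smooth divergence free vector field $X$, supported in $B(0,2)$ and equal to the vertical unit vector on $B(0,1)$. Let $\psi_a$ be the flow of $X((\cdot-z)/\xi)$. Put $a_t=\sum_{s<t}v_s\le n$ and $\tilde\Pi_t=\psi_{-a_t}\Pi_t$, keeping the marks. The flow preserves volume, and $a_t$ is $\cF_{t-1}$-measurable. So given $\cF_0$, the $\tilde\Pi_t$ are independent marked Poisson processes with intensity $\lambda$.

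Let $\tilde\eta$ be the $(r,h)$-process driven by $\tilde\Pi$ and started from $g-5\ell^5$. Then $\eta'_t=\psi_{a_t}\tilde\eta_t$ is a trajectory on the original sites, with
\[
p'_t(x)=F\Big(\sum_{y\in\eta'_t}J_{\le r}(\psi_{-a_{t+1}}x-\psi_{-a_t}y)+\lambda h\Big).
\]
Write $\one$ for the indicator of $x\in B(z,2\xi)$. The argument of $J_{\le r}$ differs from $x-y$ by at most $C(v_t\one+n|x-y|/\xi)$. By \eqref{kernel}, this changes $J$ by a factor within $C(v_t\one+n/\xi)$ of $1$. In a regular cell the truncation removes at most $C\lambda r^{-\alpha}$. If $J\eta'_t(x)>2\theta$, then $p'_t(x)$ and both bounds in the next display equal $1$. Otherwise the relative change is an additive change of at most $C\lambda(v_t\one+n/\xi)$. Since $n/\xi$ and $r^{-\alpha}$ are much smaller than $\beta$, for a suitable $C_1$ the value $p'_t(x)$ lies between the two numbers
\begin{equation}\label{moved}
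F\Big(J\eta'_t(x)+\lambda h\pm\lambda\big(\beta/4+C_1v_t\one/2\big)\Big).
\end{equation}
In particular $\eta'$ has error at most $\kappa$.

Lemma \ref{speed} now applies to both trajectories. As in Lemma \ref{restart}, the margin $5\ell^5$ gives condition (i) of Lemma \ref{shield}. Also $\eta'_t$ has no particle above $g+n^2$ in $B(z,W)$, so $P^+_t\subset\eta_t\setminus\eta'_t$. Thus $J\eta'_t\le J\eta_t+JD_t-\lambda\chi^+_t\one$, and \eqref{moved} gives
\[
I_t\le\Big(JD_t+\lambda\big(h+e+\beta/4-\chi^+_t\one/2\big)\Big)_+.
\]
So (ii) and (iii) hold, with $b=2(e+\beta)$ under the first alternative and $b=\beta/2$ under the second. Hence $\eta_n\supset\eta'_n$ in $B(z,L/2)$, outside a negligible event.

Let $\tilde\zeta_n$ be the reference configuration built from $\tilde\Pi$. By (F$_k$), outside a negligible event, $\tilde\eta_n$ contains the points of $\tilde\zeta_n\cap B(z,3n)$ below $\Phi^hg-5\ell^5-w$. We have $a_t=v$ for $t\ge n-\ell$, and $\psi_v$ is the vertical translation by $v$ on $B(z,\xi/2)$. Therefore $\psi_v\tilde\zeta_n=\zeta_n$ in $B(z,n)$, and (a) follows.

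For (b), start $\tilde\eta$ from $g+5\ell^5$, reverse the flow, and exchange the roles of $\eta$ and $\eta'$ in Lemma \ref{shield}. Now $\eta'_t$ has no hole below $g-n^2$, so $P_t^-\subset\eta'_t\setminus\eta_t$. The bound on $I_t$ holds with $-h$ and $\chi_t^-$ in place of $h$ and $\chi_t^+$. We obtain $\eta_n\subset\eta'_n$ in $B(z,L/2)$, and (F$_k$) completes the proof.
\end{proof}

\section{The inductive step}

Here we also assume (F$_k$). We first improve the estimate on the bulk, and then the estimate on fronts.

\begin{proof}[Proof of Proposition \ref{bulk}]
Let $\eta$ and $\eta'$ follow the rule $(\bl,-\bar\kappa)$, from $\eta_{-1}=\Pi_{-1}$ and $\eta'_0=\Pi_0$. Then $\eta\subset\eta'$, and we must show that they agree at time $\bl$ in the cell of the origin. Holes and faults refer to level $k$. Since $\eta$ follows a larger rule than $\zeta$, it has no hole at time $0$. Every later hole lies in a faulty cell, or within distance $\ell$ of a hole of the previous generation.

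Divide $[0,\bl]$ into \emph{steps} $[in,(i+1)n]$, and let $V_i=B(0,\bl^4-i\bl^2)$. We will cover the holes of $\eta_{in}$ in $V_i$ by an $\cF_{in}$-measurable family of closed axis-parallel cubes. For a cube $\cC$, let $S(\cC)$ be the larger of $L$ and its side. Three constants will be chosen in the order $K_1$, $m$, $K_2$. The family will have at most $2m$ cubes, all with $S\le K_2L$.

At the start of a step, if a cube $\cC$ is within distance $3K_1S(\cC)$ of another one, replace the two by a smallest cube containing both. Repeat this as long as possible. Each merger multiplies the largest value of $S$ by at most $3K_1+2$.

\smallskip
\emph{An isolated cube shrinks.} Let $\cC$ be a cube of the family within distance $n^2$ of $V_{i+1}$, and put $S=S(\cC)$. Suppose that the cells meeting $V_0$ are regular during the step. Let $g$ be the constant height of the bottom face of $\cC$, and let $z$ be a lattice point within distance $n^2$ of $\cC$. We apply Lemma \ref{steer}(a) with
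\[
h=\beta,\qquad\xi=S,\qquad W=K_1S,\qquad v_t=\delta\ \text{ for }t<n-\ell.
\]
At the start of the step, all holes in $B(z,2W)$ lie in $\cC$. So the ball of radius $S$ centered at distance $3S$ above the center of $\cC$ has no hole during the step. By (R4), $\chi^+_t\ge c_1S^{-\alpha}$, where $c_1$ does not depend on $K_1$. This exceeds $C_1\delta$.

Take $e=c_1S^{-\alpha}/16$. It is at most $\kappa$, and it exceeds both $\beta$ and the error $(1+C_0)L^{-2\alpha}$ of $\eta$. Hence $\chi_t^+\ge8(e+\beta)$. We choose $K_1$ so large that $3W^{-\alpha}\le c_0e$.

The lemma shows that at the end of the step there is no hole in $B(z,n)$ below $g+\Phi^\beta0+\delta n/2-2w$. Since $\delta n=n^{0.98}$ and $\Phi^\beta0\ge-5w$, this level is above $g+1$. The same argument applies to the other faces, because $J$ is radial. So we may move every face of $\cC$ inwards by $1$, and we delete $\cC$ if it becomes empty. Cubes farther than $n^2$ from $V_{i+1}$ are dropped.

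\smallskip
\emph{A step with no cubes.} If the family is empty and the cells are regular, Lemmas \ref{speed} and \ref{chain}, with $\sigma=\bl$ and $\varphi=0$, give $\eta=\eta'$ in $V_{i+1}$ at the end of the step, outside a negligible event. The rule has range $\bl$, so the two processes then agree at time $\bl$ in the cell of the origin.

\smallskip
\emph{Bad steps.} Call a step \emph{bad} if some cell meeting $V_0$ is irregular during it, or if one of the exceptional events above occurs. Go through the faults that meet $V_0\times[0,\bl]$ in order of time. \emph{Select} a fault if its space-time sup-distance from all previously selected ones exceeds $5\ell^2$. After a bad step, increase the side of every cube by $2\ell n$. Also add a cube of side $3\ell n$ around each fault selected during the step or in the preceding $5\ell^2$ times. The new family covers the holes in $V_{i+1}$.

As long as there have been at most $m$ bad steps and at most $m$ selected faults, at most $2m$ cubes have been created. There have then been at most $2m$ mergers, so $S\le K_2L$ with $K_2=2(3K_1+2)^{2m}$. We stop the construction if either count exceeds $m$.

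Faults at mutual distances greater than $5\ell^2$ are independent. Irregularities in different steps of the same parity are independent. The exceptional events of a step have negligible probability given its past. Hence the construction stops with probability at most $\exp(-cm\log^2n)$, where $c$ does not depend on $m$. Choose $m$ with $cm\ge2A^2$, so that this is at most $\exp(-2\log^2N)$.

If the construction does not stop, then among the $L^2/n$ steps there are $K_2L+2$ consecutive ones that are not bad. All cubes disappear during this run, and a step with no cubes follows. This proves (B$_{k+1}$).
\end{proof}

We turn to fronts. Put $T=\sqrt N$. Let $g$ be $\bar\Lambda$-Lipschitz, and let $\eta$ follow one of the two rules $(\bar r,\pm\bar\beta)$, started from $g$ at time $0$. Its error is at most $2\bar\beta\le\beta/4$. Fix $u\in\R^{d-1}$ and put $z=(u,g(u))$. We first show that the front stays thin. Holes still refer to level $k$.

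\begin{lemma}\label{thin}
There are $\cF_{jn}$-measurable $\Lambda$-Lipschitz functions $g_j$, $1\le j<T/n$, such that outside a negligible event the following holds for all $j$. We have $g_j\le g+2\ell T$, and $\eta_{jn}$ lies between $g_j-\bl$ and $g_j$ in $B(z,\bar r^2)$.
\end{lemma}

\begin{proof}
Let $V_j=B(z,2\bar r^2-3rj)$. We may assume that all cells meeting $V_0$ are regular at times $0,\dots,T$. Define
\[
\omega(\varrho)=\frac\Lambda2\int_0^\varrho\Big(1+\frac1{\log(\mathrm e+s)}\Big)ds.
\]
This function is concave and increasing, with $\Lambda/2\le\omega'\le\Lambda$, and
\begin{equation}\label{concave}
2\omega(\varrho)-\omega(2\varrho)\ge c\Lambda\varrho/\log^2(\mathrm e+\varrho)\qquad\text{for }\varrho\ge1.
\end{equation}
We prove by induction on $j$ that
\begin{equation}\label{pair}
x_d-y_d\le\omega(|\hat x-\hat y|)+\bl\quad\text{for every particle $x$ and every hole $y$ of $\eta_{jn}$ in $V_j$.}
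\end{equation}
Let $g_j$ be the maximum of the functions $x_d-\omega(|\cdot-\hat x|)$ over the particles $x\in\eta_{jn}\cap V_j$. Such particles exist by (R4) and Lemma \ref{speed}. On the excluded event that there are none, set $g_j=g$. The function $g_j$ has modulus of continuity $\omega$, and $g_j\le g+2\ell T$. By \eqref{pair}, $\eta_{jn}$ lies between $g_j-\bl$ and $g_j$ in $V_j$. So \eqref{pair} implies the lemma. For $j=1$ it follows from Lemma \ref{speed}.

\smallskip
\emph{Geometry of a violation.} Assume \eqref{pair} for $j$, and suppose that a pair $x,y$ violates it for $j+1$. Let $x^0,y^0$ be the lattice points of their cells, and put $a=\hat x^0-\hat y^0$ and $\varrho=|a|$. Lemma \ref{speed} gives
\[
x_d\le g_j(\hat x)+2\ell n,\qquad y_d\ge g_j(\hat y)-\bl-2\ell n,\qquad x_d-y_d\le\tfrac\Lambda4|\hat x-\hat y|+4\ell T.
\]
Combining these with the violation and the modulus of $g_j$, we obtain
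\begin{equation}\label{touch}
\begin{gathered}
\varrho\le N^{2/3},\qquad g_j(\hat x^0)-g_j(\hat y^0)\ge\omega(\varrho)-n^2,\\
|x^0_d-g_j(\hat x^0)|\le n^2,\qquad|y^0_d-g_j(\hat y^0)+\bl|\le n^2.
\end{gathered}
\end{equation}
These conditions are $\cF_{jn}$-measurable, and there are at most $n^C$ lattice pairs. It suffices to show that a violation in the cells of a given pair satisfying \eqref{touch} has negligible probability.

Put $\gamma=g_j(\cdot+a)-\omega(\varrho)-\bl$. Then $\gamma\le g_j-\bl$, so $\eta_{jn}$ has no hole below $\gamma$ in $V_j$. Since $g_j(\hat x^0+a)\le g_j(\hat y^0)+\omega(2\varrho)$, \eqref{concave} and \eqref{touch} give
\[
g_j(\hat x^0)-\gamma(\hat x^0)\ge2\omega(\varrho)-\omega(2\varrho)+\bl-n^2\ge10R,\qquad R:=\frac{\varrho+\bl}{10\log^4n}.
\]
Let $O$ be the ball of radius $R$ centered at $(\hat x^0,g_j(\hat x^0)-5R)$. It lies above $\gamma+n^2$ and below $g_j-n^2$. It is also within distance $\xi:=4(\varrho+\bl)$ of both $x^0$ and $y^0$. Whatever $O$ contains will help us: particles in $O$ push the front up at $y^0$, and holes in $O$ push it down at $x^0$.

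\smallskip
\emph{The two comparisons.} Take $jn$ as the origin of time, and let $e=\beta/4$ and $W=r$. We apply Lemma \ref{steer}(a) at $y^0$ with the graph $\gamma$, and Lemma \ref{steer}(b) at $x^0$ with the graph $g_j$. We do so for both values of $h$, and discard the four exceptional events.

Let $f_t^+$ and $f_t^-$ be the numbers of particles and of holes in $O$ at time $t$, divided by $\lambda\operatorname{vol}(O)$. By (R4), $f^+_t+f^-_t\ge0.9$. Since $\xi\le N$, the quantity $\chi^+_t$ of the first comparison and the quantity $\chi^-_t$ of the second satisfy
\begin{equation}\label{force}
\chi_t^\pm\ge cf^\pm_tR^d\xi^{-d-\alpha}\ge f_t^\pm n^{-1/100}.
\end{equation}
For $t<n-\ell$ we use the speeds $v_t^\pm=\delta\one\{f_t^\pm\ge0.4\}$. Then $\chi^\pm_t\ge C_1v_t^\pm$, and the total displacements satisfy $v^++v^-\ge\delta n/2$.

It remains to check the alternatives in Lemma \ref{steer}. Let $O'$ be the ball concentric with $O$ and of half the radius. At time $n$ it contains at least $0.4\lambda\operatorname{vol}(O')$ particles, or at least that many holes. By Lemma \ref{speed}, each of these points has a point of the same type within distance $\ell n$ at every earlier time. By (R2), one earlier point serves at most $C\lambda(\ell n)^d\log^3n$ of them. So for one of the two signs, $f_t^\pm\ge n^{-2d-1}$ for all $t$. For that sign, \eqref{force} gives $\chi_t^\pm\ge8(e+\beta)$ for all $t$. Take $h=\beta$ if the sign is $+$, and $h=-\beta$ if it is $-$. Then the hypotheses of both (a) and (b) hold with this one value of $h$.

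We conclude that
\[
y_d\ge\Phi^h\gamma(\hat y)+v^+-2w,\qquad x_d\le\Phi^hg_j(\hat x)-v^-+2w.
\]
By equivariance, $\Phi^h\gamma(\hat y^0)=\Phi^hg_j(\hat x^0)-\omega(\varrho)-\bl$. Hence
\[
x_d-y_d\le\omega(|\hat x-\hat y|)+\bl+C+4w-\delta n/2,
\]
and there is no violation.
\end{proof}

A thin front has little freedom in any one step. This makes its position concentrated.

\begin{lemma}\label{conc}
There is an equivariant map $\Psi$ of the $\bar\Lambda$-Lipschitz functions into themselves, with $|\Psi g-g|\le\bl T$, such that the following holds for every cell $Q$. Outside a negligible event, $\eta_T$ lies between $\Psi g-N^{0.28}$ and $\Psi g+N^{0.28}$ in $Q$, where holes now refer to level $k+1$.
\end{lemma}

\begin{proof}
Let
\[
H=\sup\{x_d:x\in\eta_{T-n},\ |\hat x-u|\le\bl\},
\]
and let $\Psi g(u)$ be the smallest median of $H$. By Lemma \ref{speed} and (R4), $|H-g(u)|\le\bl T$ outside a negligible event. So $|\Psi g-g|\le\bl T$. The map $\Psi$ is monotone and equivariant, and therefore does not increase Lipschitz constants.

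Let $H^*$ be $H$ truncated to $[g(u)-N,g(u)+N]$. Put $j_*=T/n-1$ and $M_j=\E[H^*\mid\cF_{jn}]$ for $0\le j\le j_*$. For $j<j_*$, let $m_j(\gamma)$ be the mean of $H^*$ for the process started from $\gamma$ at time $jn$. By translation invariance,
\[
|m_j(\gamma+s)-m_j(\gamma)|\le|s|\qquad\text{for constants }s.
\]
Take the $g_j$ of Lemma \ref{thin}, and put $g_0=g$. Outside a negligible event, $\eta_{(j+1)n}$ lies between $g_j-2\bl$ and $g_j+2\bl$ in $B(z,\bar r^2/2)$.

If $j+1<j_*$, Lemma \ref{restart} then places $\eta$ between the processes started from $g_j\pm3\bl$ at time $(j+1)n$. This holds at time $T-n$ in $B(z,\bar r^2/4)$. The rule has range $\bar r$, so this ball contains all particles of $\eta$, and of the lower process, that can affect $H^*$. Since $|H^*-g(u)|\le N$, it follows that
\[
\E\big(|M_{j+1}-m_{j+1}(g_j)|-5\bl\big)_+\quad\text{is negligible.}
\]
For $j+1=j_*$ the same is true with $m_{j+1}(g_j)$ replaced by the truncation of $g_j(u)$, because (R4) gives $|H-g_j(u)|\le5\bl$.

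These centerings are $\cF_{jn}$-measurable. Hence $\E(|M_{j+1}-M_j|-10\bl)_+$ is negligible. Truncate the increments at $\pm10\bl$ and subtract their conditional means. This changes the martingale by a negligible amount in $L^1$ and leaves increments bounded by $20\bl$. Azuma's inequality now gives $|H^*-\E H^*|\le\bl^2\sqrt T=N^{0.27}$ outside a negligible event. Therefore $|H-\Psi g(u)|\le2N^{0.27}$. As above, $|H-g_{j_*}(u)|\le5\bl$, so
\begin{equation}\label{where}
|g_{j_*}(u)-\Psi g(u)|\le3N^{0.27}
\end{equation}
outside a negligible event.

Given $Q$, let $u$ be the projection of its center. If $Q$ is within distance $N$ of $z$, combine \eqref{where}, Lemma \ref{thin}, and Lemma \ref{speed} for the last $n$ generations. If it is farther away, apply Lemma \ref{speed} around $Q$ from time $1$. In both cases we obtain two facts, outside a negligible event. First, $\eta_T$ has no particle in $Q$ above $\Psi g+N^{0.28}$. Second, if $Q$ has a point below $\Psi g-N^{0.28}$, then $\eta$ has no hole of level $k$ within distance $2\bl\ell^3$ of $Q$ during $[T-n,T]$.

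In the second case, let $\eta'$ be the run of the smaller rule $(\bl,-\bar\kappa)$ that defines $\zeta^{k+1}_T$. Lemma \ref{chain}, with $\sigma=\bl$ and $\varphi=0$, gives $\zeta^{k+1}_T\subset\eta_T$ in $Q$, outside a negligible event.
\end{proof}

The failure probability in Lemma \ref{conc} is only negligible at level $k$. We improve it by iterating, since a few failures can be tolerated.

\begin{proof}[Proof of Proposition \ref{front}]
We show that (F$_{k+1}$) holds with the iterate $\Psi^T$. Holes and regularity now refer to level $k+1$. Lemmas \ref{reg}--\ref{restart} are available at that level, because they do not use (F$_{k+1}$).

Fix a cell $Q$. For $0\le i\le T$, let $V_i$ be the ball of radius $\bar r^2-3\bar rTi$ around its center, and put $\gamma_i=\Psi^ig$. Exclude the event that some cell meeting $V_0$ is irregular at a time in $[0,N]$. Exclude also the exceptional events of Lemma \ref{restart} below. Together these have probability at most $N^C\exp(-2\log^2N)$.

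We define $\cF_{iT}$-measurable numbers $u_i$, with $u_0=0$, such that $\eta_{iT}$ lies between $\gamma_i-u_i$ and $\gamma_i+u_i$ in $V_i$ for $i\ge1$. In round $i$, start two processes from $\gamma_i\pm(u_i+5\bl^5)$ at time $iT$. They enclose $\eta$ in $V_{i+1}$ at time $(i+1)T$, by Lemma \ref{restart}, or by attractivity if $i=0$. Call the round \emph{good} if both satisfy the conclusion of Lemma \ref{conc} in all cells meeting $V_{i+1}$.

After a good round we can take $u_{i+1}=u_i+2N^{0.28}$. After any other round we can take $u_{i+1}=u_i+3\bl T$, by Lemma \ref{speed}.

Given $u_i$, whether round $i$ is good depends only on the sites at times in $(iT,(i+1)T]$. So given $\cF_{iT}$, the round fails to be good with probability at most $\exp(-c\log^2n)\le1/(2T)$. Hence the probability of $N^{0.1}$ or more such rounds is at most $2^{-N^{0.1}}$. Otherwise
\[
u_T\le2N^{0.78}+3N^{0.61}\le\bar w.
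\]
The total probability excluded is at most $\exp(-\log^2N)$.
\end{proof}

\section{The regime in which flat fronts retreat}

\begin{proof}[Proof of Proposition \ref{death}]
Here $\eta$ is the process \eqref{process}. We show that the ancestry of a particle can be steered towards the origin. A single vacant ball can then keep the origin vacant forever.

\smallskip
\emph{One step.} For $z\in\Z^d$ let $\nu=z/|z|$, with $\nu$ an arbitrary unit vector if $z=0$. Call $z$ \emph{good} if both of the following hold.
\begin{itemize}
\item (R3) holds in all cells meeting $B(z,4rn)$, at times $0,\dots,n$.
\item The $(r,\beta)$-process started at time $0$ from the half-space $\{y:(y-z)\cdot\nu\ge-3w\}$ has no particle in $B(z,2\ell)$ at time $n$.
\end{itemize}
By (F$_k$), rotation invariance and $\Phi^\beta0<-5w$, the probability that $z$ is not good is negligible.

Suppose that $z$ is good and that its cell contains a particle at time $n+1$. Then $\eta_0$ has a particle $y\in B(z,3rn)$ with $(y-z)\cdot\nu<-2w$. Indeed, by (R3) every particle has a predecessor within distance $\ell$, and the rule $(r,\beta)$ dominates \eqref{process}. If there were no such $y$, the half-space process would contain $\eta_n\cap B(z,2\ell)$, which is not empty.

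Let $z^*$ be the lattice point of the cell of $y$, and put $R_0=(4rn)^2$. Expanding $|z^*|^2$ gives $|z^*|\le\max\{|z|-1,2R_0\}$.

For any $z$, let $l(z)$ be the least integer $l\ge n$ such that $J_{>l}\Pi_t<\theta-1$ on $B(z,2nl)$ for $0\le t\le n$. By \eqref{tail}, $\P(l(z)\ge l)\le e^{-l}$ for $l>n$. A particle in the cell of $z$ at time $n+1$ has an ancestor at time $0$ whose lattice point $z^*$ satisfies $|z^*-z|\le2nl(z)$.

Define the \emph{loss} $b(z)$ to be $0$ if $z$ is good, and $3nl(z)$ otherwise. In all cases there is an ancestor with
\begin{equation}\label{onestep}
|z^*-z|\le4rn+b(z),\qquad|z^*|\le\max\{|z|-1,2R_0\}+b(z).
\end{equation}
The quantity $\pi:=\sup_z\E e^{b(z)/n^2}-1$ is negligible. The losses depend only on $\Pi_0,\dots,\Pi_n$, so those of successive steps of length $n+1$ are independent.

\smallskip
\emph{One block.} A \emph{block} consists of $M=n^3$ steps and has duration $\tau=M(n+1)$. Consider the backward sequences of lattice points that start from $z$ at the end of the block and obey the first bound in \eqref{onestep} at each step. Let $Y(z)$ be the largest total loss along such a sequence. A particle in the cell of $z$ at the end of the block has an ancestor at its start with
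\begin{equation}\label{block}
|z^*-z|\le4rnM+Y(z),\qquad|z^*|\le\max\{|z|,2R_0+M\}-M+Y(z).
\end{equation}
Until its loss first exceeds $s$, a sequence stays in $B(z,4rnM+s)$. Bound the loss in each step by its maximum over this ball. Independence of the steps then gives
\[
\P(Y(z)>s)\le e^{-s/n^2}\big(1+C(4rnM+s)^d\pi\big)^M\le2e^{-s/(2n^2)}.
\]
For the last inequality, the second factor is at most $2$ when $s\le r^2$, and at most $s^{2dM}$ when $s>r^2$. It follows that
\begin{equation}\label{moment}
\E\Big[\big|\Z^d\cap B(z,4rnM+Y(z))\big|\,e^{(Y(z)-M)/(4n^2)}\Big]\le n^Ce^{-n/4}\le\tfrac12.
\end{equation}

\smallskip
\emph{Conclusion.} A \emph{block path} is a backward sequence of lattice points, one at each multiple of $\tau$, that obeys the first bound in \eqref{block}. Let $\mathcal E_i$ be the event that some block path from $B(0,2R_0+M)$ at time $i\tau$ down to time $0$ has $\sum(Y-M)\ge M$. By \eqref{moment} and the independence of the blocks,
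\[
\P(\mathcal E_i)\le n^Ce^{-n/4}2^{-i}\le2^{-i-1}.
\]

Suppose that no $\mathcal E_i$ occurs, and that the cell of the origin contains a particle at a time $q\tau>0$. Follow its ancestors as in \eqref{block}. Consider the smallest positive multiple of $\tau$ at which the resulting path is in $B(0,2R_0+M)$. Summing the second bound in \eqref{block} from that time down to $0$ shows that $\eta_0$ has a particle in $B^*=B(0,2R_0+2M+\sqrt d)$.

Say that the \emph{attempt} at time $0$ succeeds if $\Pi_0\cap B^*$ is empty and no $\mathcal E_i$ occurs. After a success, the cell of the origin is empty at all later multiples of $\tau$. Deleting points of $\Pi_0$ can only reduce the losses. So the attempt succeeds with probability at least $\frac12\P(\Pi_0\cap B^*=\emptyset)>0$.

If $\Pi_0$ meets $B^*$, make a new attempt at time $\tau$. Otherwise, if $\mathcal E_i$ is the first of these events to occur, make a new attempt at time $i\tau$. The event $\mathcal E_i$ depends only on the sites before time $i\tau$, so the attempts are independent and identically distributed. The duration of a failed attempt has an exponential tail, and the number of failures is geometric. Hence the starting time of the first successful attempt has an exponential tail.

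So the probability that the cell of the origin contains a particle at time $q\tau$ decays exponentially in $q$. The Cauchy--Schwarz inequality and Proposition \ref{mono} give exponential decay of $\rho_t$.
\end{proof}

\begin{thebibliography}{GHLMP}

\bibitem[BM]{BM} van den Berg, J. and Maes, C. (1994) Disagreement percolation in the study of Markov fields. \emph{Annals of Probability} \textbf{22}, 749--763.

\bibitem[BD]{BD} Bessonov, M. and Durrett, R. Phase transitions for a planar quadratic contact process. arXiv:1312.3533.

\bibitem[BC]{BC} Biskup, M. and Chayes, L. (2003) Rigorous analysis of discontinuous phase transitions via mean-field bounds. \emph{Communications in Mathematical Physics} \textbf{238}, 53--93.

\bibitem[BG]{BG} Bramson, M. and Gray, L. (1991) A useful renormalization argument. In \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}. Birkh\"auser, 113--152.

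\bibitem[CS]{CS} Caffarelli, L. A. and Souganidis, P. E. (2010) Convergence of nonlocal threshold dynamics approximations to front propagation. \emph{Archive for Rational Mechanics and Analysis} \textbf{195}, 1--23.

\bibitem[CD]{CD} Chatterjee, S. and Durrett, R. (2013) A first order phase transition in the threshold $\theta\ge2$ contact process on random $r$-regular graphs and $r$-trees. \emph{Stochastic Processes and their Applications} \textbf{123}, 561--578.

\bibitem[Dur1]{Dur1} Durrett, R. (1995) Ten lectures on particle systems. \emph{Lecture Notes in Mathematics} \textbf{1608}, Springer, 97--201.

\bibitem[Dur2]{Dur2} Durrett, R. (2026) Discontinuous phase transitions in the one-dimensional pair and triplet creation processes. arXiv:2608.29878.

\bibitem[DG]{DG} Durrett, R. and Gray, L. Some peculiar properties of a particle system with sexual reproduction. Unpublished manuscript.

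\bibitem[DN]{DN} Durrett, R. and Neuhauser, C. (1994) Particle systems and reaction-diffusion equations. \emph{Annals of Probability} \textbf{22}, 289--333.

\bibitem[Dys]{Dys} Dyson, F. J. (1969) Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Communications in Mathematical Physics} \textbf{12}, 91--107.

\bibitem[FS]{FS} Fontes, L. R. and Schonmann, R. H. (2008) Threshold $\theta\ge2$ contact processes on homogeneous trees. \emph{Probability Theory and Related Fields} \textbf{141}, 513--541.

\bibitem[G\'ac]{Gac} G\'acs, P. (2001) Reliable cellular automata with self-organization. \emph{Journal of Statistical Physics} \textbf{103}, 45--267.

\bibitem[GHLMP]{GHLMP} Ginelli, F., Hinrichsen, H., Livi, R., Mukamel, D. and Politi, A. Directed percolation with long-range interactions: modeling non-equilibrium wetting. arXiv:cond-mat/0407635.

\bibitem[JK]{JK} Jo, M. and Kahng, B. Tricritical directed percolation with long-range interaction in one and two dimensions. arXiv:1911.05964.

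\bibitem[Kes]{Kes} Kesten, H. (1993) On the speed of convergence in first-passage percolation. \emph{Annals of Applied Probability} \textbf{3}, 296--338.

\bibitem[KNV]{KNV} Kiselev, A., Nazarov, F. and Volberg, A. (2007) Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. \emph{Inventiones Mathematicae} \textbf{167}, 445--453.

\bibitem[Lig]{Lig} Liggett, T. M. (1985) \emph{Interacting Particle Systems}. Springer.

\bibitem[LGE]{LGE} Liu, D.-J., Guo, X. and Evans, J. W. (2007) Quadratic contact process: phase separation with interface-orientation-dependent equistability. \emph{Physical Review Letters} \textbf{98}, 050601.

\bibitem[MBO]{MBO} Merriman, B., Bence, J. and Osher, S. (1992) Diffusion generated motion by mean curvature. UCLA CAM Report 92-18.

\bibitem[Nam]{Nam} Nam, D. A discontinuous phase transition in the threshold-$\theta\ge2$ contact process on random graphs. arXiv:1907.05005.

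\bibitem[TB]{TB} Toninelli, C. and Biroli, G. (2008) A new class of cellular automata with a discontinuous glass transition. \emph{Journal of Statistical Physics} \textbf{130}, 83--112.

\end{thebibliography}

\end{document}
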